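\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Card}{\operatorname{Card}}
\newcommand{\cO}{\mathcal{O}}

\title{A short proof of Iyer's theorem on\\ projective normality of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Mathematics Subject Classification: 14C20, 14K05, 14K25, 14N05.

\section{Introduction}

Let $A$ be a complex abelian variety of dimension $g\geq 1$ and $L$ an ample
line bundle on it. By Koizumi \cite{K}, $L^n$ embeds $A$ as a projectively
normal variety once $n\geq 3$. For $L$ itself one looks for conditions on
$h^0(L)$. Lazarsfeld \cite{L} found such conditions on surfaces, and Iyer
\cite{I} on simple abelian varieties of any dimension. Her method was extended
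by Blo\ss\ \cite{B} to the individual maps
$$\mu_r: H^0(L)\otimes H^0(L^r)\longrightarrow H^0(L^{r+1}),\qquad r\geq 1.$$
Jiang \cite{J}, using multiplier ideals and generic vanishing, obtained a bound
which improves on Iyer's for $g\geq 10$. For a general pair $(A,L)$ of given
type, see Hwang and To \cite{HT} and Ito \cite{It}.

This note gives a short proof of Iyer's result.

\begin{thm}[Iyer]\label{main}
If $A$ is simple and $h^0(L)>2^g g!$, then $L$ is very ample and embeds $A$ as
a projectively normal variety.
\end{thm}

The proof has two steps. The first holds on every abelian variety and concerns
the group $K(L^r)$ of translations preserving $L^r$.

\begin{pro}\label{divisor}
If $\mu_r$ is not surjective, then $K(L^r)$ is contained in an effective
divisor $D$ with $\cO(D)$ numerically equivalent to $L^{r(r+1)}$.
\end{pro}

The second is that a finite subgroup lying on a divisor $D$ of a simple abelian
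variety has at most $(D^g)$ elements (see \ref{subgroup}). For $r=1$ the two
steps give $h^0(L)^2\leq 2^g g!\,h^0(L)$, and larger $r$ give stronger
inequalities.

The idea of trapping a finite subgroup in a divisor is Iyer's, and so is the
statement of \ref{subgroup}. To reach it, \cite{I} and \cite{B} descend $L$ to a
principal polarization on a quotient of $A$, decompose the spaces of sections
under characters, and apply Wirtinger's duality or a generalization of it. In
\cite{I} there is also a separate reduction to $r=1$. Proposition \ref{divisor}
replaces all of these steps by a single section on $A$. It is built from the
map $(x,y)\mapsto(x+ry,x-y)$, which is classical for $r=1$ and is used in
\cite[Section 4]{B} for all $r$.

For \ref{subgroup}, Iyer intersects the translates of $D$ by the subgroup, counts
the orbit of a component of top dimension, and compares the degree of that
component with the degree of its stabilizer. We take the stabilizer of the whole
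intersection, after which there are only points to count. Cutting out a
stabilizer by translated equations and applying B\'ezout's theorem is a
familiar device from zero estimates in transcendence theory (see \cite{P}), and
it appears in \cite{I} as well.

\medskip
\noindent{\bf Notations.} We write $t_a$ for translation by $a\in A$, $n_A$ for
multiplication by $n$, and $\equiv$ for numerical equivalence. For a line bundle
$M$ we put $K(M)=\{a\in A: t_a^*M\simeq M\}$ and $\deg M=c_1(M)^g$. In
set-theoretic statements a divisor stands for its support.

Besides the K\"unneth formula and basic intersection theory, we use the
following standard facts. For (a)--(c) see \cite{M2}, and for (d) see
\cite[\S1, Theorem 2]{M1}.
\begin{enumerate}
\item[(a)] (Theorem of the square.) The map $a\mapsto t_a^*M\otimes M^{-1}$ is a
homomorphism, so $K(M^n)=\{a: na\in K(M)\}$. Also $t_a^*M\equiv M$ and
$n_A^*M\equiv M^{n^2}$.
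\item[(b)] (Riemann--Roch.) If $M$ is ample, then $\deg M=g!\,h^0(M)$ and
$\Card K(M)=h^0(M)^2$.
\item[(c)] (Seesaw.) A line bundle on $A\times A$ which restricts to $M$ on every
$A\times\{y\}$ is isomorphic to $M\boxtimes N$ for some line bundle $N$.
\item[(d)] (Irreducibility under the theta group.) Let $M$ be ample. For
$k\in K(M)$, regard $t_k^*$ as an operator on $H^0(M)$, defined up to a scalar.
The only nonzero subspace stable under all these operators is $H^0(M)$.
\end{enumerate}

\section{Multiplication maps of $L$}

Fix $r\geq 1$. By (a), $t_{ry}^*L\otimes t_{-y}^*L^r\simeq L^{r+1}$ for every
$y\in A$. Let $W_y$ be the image of the multiplication map
$$H^0(t_{ry}^*L)\otimes H^0(t_{-y}^*L^r)\longrightarrow H^0(L^{r+1}).$$
Isomorphisms between line bundles on $A$ are unique up to scalars, so $W_y$
depends only on the isomorphism classes of $t_{ry}^*L$ and $t_{-y}^*L^r$. If
$y\in K(L^r)$, then $ry\in K(L)$, and therefore
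\begin{equation}\label{period}
W_y=W_0=\operatorname{Im}\mu_r\qquad\text{for all } y\in K(L^r).
\end{equation}

The next lemma is classical (compare \cite[7.3.3]{BL}). We include its proof.

\begin{lemma}\label{span}
The subspaces $W_y$, $y\in A$, span $H^0(L^{r+1})$.
\end{lemma}

\begin{proof}
Let $k\in K(L^{r+1})$. Since $(r+1)k\in K(L)$, we have
$$t_k^*t_{ry}^*L\simeq t_{r(y-k)}^*L,\qquad
t_k^*t_{-y}^*L^r\simeq t_{-(y-k)}^*L^r.$$
Thus $t_k^*W_y=W_{y-k}$. The span of the $W_y$ is nonzero and stable under every
such $t_k^*$, so (d) applies.
\end{proof}

\begin{proof}[Proof of \ref{divisor}]
Let $\lambda$ be a nonzero linear form on $H^0(L^{r+1})$ vanishing on
$\operatorname{Im}\mu_r$. By \ref{span} there are $s\in H^0(L)$, $u\in H^0(L^r)$
and $y_0\in A$ such that $\lambda(t_{ry_0}^*s\cdot t_{-y_0}^*u)\neq 0$.

By (c), the pullback of $L\boxtimes L^r$ under $(x,y)\mapsto(x+ry,x-y)$ has the
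form $L^{r+1}\boxtimes N$. Setting $x=0$ shows that
$$N\simeq r_A^*L\otimes(-1)_A^*L^r\equiv L^{r(r+1)}.$$
By the K\"unneth formula we can write
$$s(x+ry)\,u(x-y)=\sum_i v_i(x)\,w_i(y),\qquad
v_i\in H^0(L^{r+1}),\quad w_i\in H^0(N).$$
Put $w=\sum_i\lambda(v_i)\,w_i\in H^0(N)$. Fixing $y$ in this identity and
applying $\lambda$, we see that
$$w(y)=0\iff \lambda(t_{ry}^*s\cdot t_{-y}^*u)=0.$$
Hence $w(y_0)\neq 0$. On the other hand, $t_{ry}^*s\cdot t_{-y}^*u$ lies in
$W_y$, so $w$ vanishes on $K(L^r)$ by (\ref{period}). Let $D$ be the divisor of
$w$.
\end{proof}

\section{Projective normality of $L$}

From now on $A$ is simple, so its proper closed subgroups are finite.

\begin{pro}\label{subgroup}
If an effective divisor $D$ on $A$ contains a finite subgroup $G$, then
$\Card G\leq (D^g)$.
\end{pro}

\begin{proof}
Consider the closed sets
$$X=\bigcap_{\sigma\in G}(D-\sigma),\qquad
S=\bigcap_{x\in X}(X-x)=\{a\in A: X+a\subset X\}.$$
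Both are intersections of translates of $D$. Since $0\in X$ and $X+G=X$, we have
$G\subset S\subset X\subset D$. For $a\in S$, the chain of closed sets
$X\supset X+a\supset X+2a\supset\cdots$ becomes stationary, which forces
$X+a=X$. So $S$ is the stabilizer of $X$. It is a proper closed subgroup of $A$,
hence finite.

We now show, by induction on $d$, that every irreducible closed $V\subset A$ of
dimension $d$ satisfies
$$\Card(V\cap S)\leq (D^d\cdot V).$$
For $d=0$ the right side is $1$. If $d>0$, then $V\not\subset S$, so some
translate $D'$ of $D$ contains $S$ but not $V$. Write $D'\cdot V=\sum m_iV_i$,
where the $V_i$ are the components of $D'\cap V$, of dimension $d-1$, and
$m_i\geq 1$. The $V_i$ cover $V\cap S$, and $D'\equiv D$. Therefore
$$\Card(V\cap S)\leq\sum m_i\Card(V_i\cap S)
\leq\sum m_i\,(D^{d-1}\cdot V_i)=(D^d\cdot V).$$
The case $V=A$ gives $\Card G\leq\Card S\leq (D^g)$.
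\end{proof}

\begin{proof}[Proof of \ref{main}]
Put $h=h^0(L)$, and suppose that some $\mu_r$ is not surjective. By
\ref{divisor}, \ref{subgroup} and (b),
$$(r^gh)^2=\Card K(L^r)\leq \deg L^{r(r+1)}=r^g(r+1)^g\,g!\,h.$$
Thus $h\leq(1+1/r)^g\,g!\leq 2^g g!$, against the hypothesis.

So every $\mu_r$ is surjective, and by induction so is
$\operatorname{Sym}^nH^0(L)\to H^0(L^n)$ for every $n\geq 1$. Take $n$ with $L^n$
very ample. The sections of $L^n$ are polynomials in those of $L$. Hence $|L|$
has no base points, and the embedding given by $|L^n|$ factors through the
morphism given by $|L|$. The latter is then an embedding too, and the
surjectivity for all $n$ says that it is projectively normal.
\end{proof}

\begin{remark}
For a fixed $r$, the argument shows that $\mu_r$ is surjective whenever $A$ is
simple and $h^0(L)>(1+1/r)^g\,g!$. This recovers \cite[Theorem 1.2]{B}. The
simplicity of $A$ is used only once, to see that the group $S$ in
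\ref{subgroup} is finite.
\end{remark}

\begin{thebibliography}{HT}

\bibitem[BL]{BL} Birkenhake, Ch., Lange, H.: {\em Complex abelian varieties},
Springer-Verlag, Berlin (1992).

\bibitem[B]{B} Blo\ss, P.: {\em The Infinitesimal Torelli Theorem for
hypersurfaces in abelian varieties}, arXiv:1911.08311.

\bibitem[HT]{HT} Hwang, J.-M., To, W.-K.: {\em Buser--Sarnak invariant and
projective normality of abelian varieties}, in: Complex and differential
geometry, Springer Proc. Math. {\bf 8}, 157--170 (2011).

\bibitem[It]{It} Ito, A.: {\em Projective normality and basepoint-freeness
thresholds of general polarized abelian varieties}, arXiv:2204.10035.

\bibitem[I]{I} Iyer, J.N.: {\em Projective normality of abelian varieties},
Trans. Amer. Math. Soc. {\bf 355}, 3209--3216 (2003). The comparisons above refer
to the version arXiv:math/0101067.

\bibitem[J]{J} Jiang, Z.: {\em Cohomological rank functions and syzygies of
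abelian varieties}, arXiv:2010.10053.

\bibitem[K]{K} Koizumi, S.: {\em Theta relations and projective normality of
abelian varieties}, Amer. J. Math. {\bf 98}, 865--889 (1976).

\bibitem[L]{L} Lazarsfeld, R.: {\em Projectivit\'e normale des surfaces
ab\'eliennes}, r\'edig\'e par O. Debarre, Pr\'epublication No. {\bf 14},
Europroj--C.I.M.P.A., Nice (1990).

\bibitem[M1]{M1} Mumford, D.: {\em On the equations defining abelian varieties
I}, Invent. Math. {\bf 1}, 287--354 (1966).

\bibitem[M2]{M2} Mumford, D.: {\em Abelian varieties}, Oxford University Press
(1970).

\bibitem[P]{P} Philippon, P.: {\em Lemmes de z\'eros dans les groupes
alg\'ebriques commutatifs}, Bull. Soc. Math. France {\bf 114}, 355--383 (1986).

\end{thebibliography}

\end{document}
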